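\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}[theorem]{Definition}

\title{Balanced subdivisions of optimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subdivision is balanced if all of its paths are equally long. Kim, Liu, Tang, Wang, Yang and Yang proved that average degree $O(e(H))$ forces a balanced subdivision of any graph $H$ without isolated vertices. We determine how short the paths can be made. If $H$ has $h$ vertices and $q$ edges, then every $n$-vertex graph of average degree $d\ge(1+\varepsilon)q+O_\varepsilon(h)$ contains a balanced subdivision of $H$ with paths of length
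\[
O\Big(1+\frac{\log(n/d)}{\log(d/q)+\log\log(d/h)}\Big).
\]
We also show that this length is optimal up to an absolute constant, double logarithm included, even for subdivisions that need not be balanced. In particular, for $K_t$ at average degree $\gamma t^2$, where $\gamma>1/2$ is fixed and $n\ge t^3$, the optimal length is $\Theta(\log n/\log\log t)$.
\end{abstract}

\section{Introduction}
A \emph{subdivision} of a graph $H$ consists of a \emph{branch vertex} for each vertex of $H$ and a path for each edge, the paths being internally disjoint. Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} proved that the average degree needed to force a subdivision of $K_t$ has order $t^2$.

It is natural to ask for such a subdivision to be small. Kostochka and Pyber~\cite{KP} showed that $4^{t^2}n^{1+\alpha}$ edges force a $K_t$-subdivision with $O(t^2\log t/\alpha)$ vertices in an $n$-vertex graph. Montgomery~\cite{Mo}, building on work of Shapira and Sudakov~\cite{SS}, showed that average degree $O(t^2)$ forces one with $O_t(\log n)$ vertices.

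\subsection{Short balanced subdivisions}
Write $TH^{(\ell)}$ for the \emph{balanced} subdivision of $H$ in which every path has $\ell$ internal vertices. Liu and Montgomery~\cite{LM2} proved Thomassen's conjecture that a large constant average degree forces a balanced $K_t$-subdivision. After work of Wang~\cite{Wa}, the bound $O(t^2)$ was obtained in~\cite{GHLPW,LTWY}. Kim, Liu, Tang, Wang, Yang and Yang~\cite{KLTWYY} extended this to every $H$ without isolated vertices: average degree $O(e(H))$ forces $TH^{(\ell)}$ for some $\ell$. These proofs produce paths of polylogarithmic length, about $\log^{12}(n/d)$ in the main case of~\cite{KLTWYY}.

\begin{problem}\label{prob}
How small can $\ell$ be made, in terms of the order and size of $H$ and the order and average degree of the host graph?
\end{problem}

The answer is governed by the following quantity, where $H$ has $h$ vertices and $q$ edges and the host has average degree at least $d$:
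\[
\Lambda:=\frac dq\,\log\frac dh .
\]

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $\varepsilon>0$ there is $K$ with the following property. Let $H$ have $h$ vertices, $q$ edges and no isolated vertices, and let $d\ge(1+\varepsilon)q+Kh$. Then every graph $G$ with at most $n$ vertices and average degree at least $d$ contains $TH^{(\ell)}$ for some odd
\[
\ell\le C\Big(1+\frac{\log(n/d)}{\log\Lambda}\Big).
\]
\end{theorem}

As $h\le 2q$, this contains the theorem of~\cite{KLTWYY} and adds the bound $\ell=O(\log(2n/d))$ to it. The proof does not use that theorem or the results of~\cite{GHLPW,LM2,LTWY,Wa}.

\subsection{Can the bounds be improved?}
Girth alone gives only a lower bound of order $\log n/\log d$ on the length. Nevertheless, Theorem~\ref{main} is sharp in all four parameters of Problem~\ref{prob}.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that, whenever $10^4h\le q\le\binom h2$, some connected graph $H$ with $h$ vertices and $q$ edges has the following property. For all integers $n>d\ge q$, there is a graph with at most $n$ vertices and minimum degree at least $d$ in which every subdivision of $H$ replaces some edge by a path of length at least $c\log(n/d)/\log\Lambda$.
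\end{theorem}

Taking $q=\binom h2$ in both theorems settles the case of cliques.

\begin{corollary}
Fix $\gamma>1/2$, let $t$ be large and let $n\ge t^3$. Every graph with at most $n$ vertices and average degree at least $\gamma t^2$ contains a balanced $K_t$-subdivision with paths of length $O(\log n/\log\log t)$. This length is optimal up to an absolute constant.
\end{corollary}

The constant $1/2$ here, and thus the coefficient of $q$ in Theorem~\ref{main}, cannot be lowered: the $(t-1)$-partite Tur\'an graph on $\binom t2$ vertices has no balanced $K_t$-subdivision. Since $TH^{(1)}$ has $q+h$ vertices, one might hope that average degree $(1+o(1))(q+h)$ always suffices. This is false.

\begin{proposition}\label{degree}
There are arbitrarily large graphs $H$ without isolated vertices for which average degree $1.01(q+h)$ does not force $TH^{(\ell)}$ for any $\ell\ge0$, even if $\ell$ may depend on the host.
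\end{proposition}

We do not know whether $K$ in Theorem~\ref{main} can be made independent of $\varepsilon$.

\subsection{Related work}
For fixed $H$ and $\ell$, the Tur\'an number of $TH^{(\ell)}$ was studied by Jiang and Seiver~\cite{JS} and Janzer~\cite{Ja}. Tomon~\cite{To} showed that, for odd $\ell=\Omega(\frac1\alpha\log\frac1\alpha)$ and large $n$, every graph with $n^{1+\alpha}$ edges contains $TK_t^{(\ell)}$ with $t=n^{\Omega(\alpha)}$. At average degree $n^\alpha$, Theorem~\ref{main} gives $t=(\sqrt2-o(1))n^{\alpha/2}$ and $\ell=O(1/\alpha)$, although it does not let one prescribe $\ell$. Dragani\'c~\cite{Dr} recently outlined a short route to balanced subdivisions of a fixed graph at average degree $2^{O(\log^*n)}$.

\medskip\noindent\textbf{Organization.}
Section~\ref{prelim} collects tools and proves Theorem~\ref{lower} and Proposition~\ref{degree}. Section~\ref{overview} reduces Theorem~\ref{main} to three lemmas and describes the ideas and their origins. The three lemmas are proved in Sections~\ref{sdense}, \ref{ssparse} and~\ref{snarrow}, the last two using the constructions of Section~\ref{gadgets}.

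\section{Preliminaries}\label{prelim}
\subsection{Notation}
Logarithms are natural unless a base is shown, and inessential roundings are suppressed. The length of a path is its number of edges. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A bipartite graph $J$ comes with ordered classes $A(J),B(J)$, which its subgraphs inherit. We speak of $A$-vertices and $B$-vertices, and call $|B(J)|$ the \emph{width} of $J$.

Outside Section~\ref{slower}, we fix $\varepsilon\le1$, $H$, $G$, $d$ and $n$ as in Theorem~\ref{main}, and put
\[
\delta=\frac{\varepsilon}{1000},\qquad \mu=\Lambda^{10^{-12}},\qquad L=1+\log_\mu\frac nd,\qquad \lambda(x)=\log_\mu\frac{\mu^2x}{d}.
\]
Our aim is $\ell=O(L)$. Since $\Lambda\ge\log K$, we may assume that $\mu$ is as large as we wish in terms of $\varepsilon$. Since $h\le2q$, we have $\Lambda\le(d/h)^2$, so
\begin{equation}\label{room}
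d\ge d/h\ge\sqrt\Lambda\ge\mu^{10^{11}}.
\end{equation}

\subsection{Tools}
By Chernoff's bounds we mean that a sum $X$ of independent Bernoulli variables satisfies $\mathbb P(|X-\mathbb EX|\ge\eta\mathbb EX)\le2e^{-\eta^2\mathbb EX/3}$ for $0<\eta\le1$, and $\mathbb P(X\ge y)\le2^{-y}$ for $y\ge6\mathbb EX$. Besides these and Menger's theorem, we quote three results.

\begin{lemma}\label{quoted}
\begin{enumerate}
\item[(a)] \textup{(Erd\H os and Sachs~\cite{ES})} For $k,g\ge3$ there is a $k$-regular graph of girth at least $g$ with at most $k^{g+1}$ vertices.
\item[(b)] \textup{(Mader~\cite{Ma})} Every graph of average degree at least $4k$ has a $k$-connected subgraph.
\item[(c)] \textup{(Liu and Ma~\cite[Theorem 1.1]{LMa})} In a $2$-connected bipartite graph of minimum degree at least $3$, any two vertices are joined by two paths whose lengths differ by $2$.
\end{enumerate}
\end{lemma}

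The next lemma is weighted dependent random choice, as used by Fox and Sudakov~\cite{FS} for $1$-subdivisions. Let $c(u,v)$ be the number of common neighbours of $u$ and $v$. Note that
\begin{equation}\label{sdr}
\text{a set of pairs with }\sum 1/c(u,v)\le1\text{ can be given distinct common neighbours.}
\end{equation}
Indeed, in increasing order of $c$, the $j$th pair has at least $j$ common neighbours.

\begin{lemma}\label{drc}
Let $(S,T)$ be a bipartite graph with at least $p|S||T|>0$ edges.
\begin{enumerate}
\item[(a)] For each integer $s\ge1$ there is $S_1\subseteq S$ with $|S_1|\ge p^s|S|/2$ and $\sum_{u,v\in S_1}c(u,v)^{-s}\le2(p^2|T|)^{-s}|S_1|^2$.
\item[(b)] If $p|S|\ge2h$ and $p^2|T|\ge4q$, then the graph contains $TH^{(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_1$ be the common neighbourhood of $s$ independent uniform vertices of $T$, and let $Z=\sum_{u,v\in S_1}(|T|/c(u,v))^s$. Then $\mathbb E|S_1|\ge p^s|S|$ and $\mathbb EZ\le|S|^2$. So some outcome has $|S_1|^2-p^{2s}Z/2\ge p^{2s}|S|^2/2$, which gives (a). For (b), take $s=1$ and a random injection of $V(H)$ into $S_1$. The expected sum of $1/c$ over the edges of $H$ is at most $4q/(p^2|T|)\le1$, so \eqref{sdr} applies.
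\end{proof}

\subsection{One-sided expanders}
The following notion depends on an integer $D\in[\delta d/4,d]$ and a number $\beta_0\in[\mu^{-41},\mu^{39}]$, both chosen in Lemma~\ref{dense}. For real $i\in[0,25]$ put
\[
a_i=(1-i\delta)D,\qquad\beta_i=\beta_0\mu^{-i}.
\]
Thus $\mu^{-70}\le\beta_i\le\mu^{70}$ and $a_i\ge\delta D\ge3d/\mu$.

\begin{definition}
A bipartite graph with classes $A\ne\varnothing$ and $B$ is \emph{$i$-rich} if $|A|\ge\beta_i|B|$ and all degrees in $A$ lie in $[a_i,D]$. It is \emph{clean} $i$-rich if, in addition, all degrees in $B$ are at least $\beta_iD$.
\end{definition}

An $i$-rich graph is $j$-rich for all $j\ge i$. A clean $i$-rich graph has minimum degree at least $\sqrt d$, by \eqref{room}, and satisfies $|N(T)|\ge\beta_i|T|$ for all $T\subseteq B$.

\begin{lemma}\label{basic}
Suppose that $G$ is $TH^{(1)}$-free. Let $J\subseteq G$ be $i$-rich with $i\le24$, and let $|W|\le xd$ with $x\ge1$.
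\begin{enumerate}
\item[(a)] $J$ has a clean $(i+1)$-rich subgraph.
\item[(b)] Fewer than $\mu^3x^2d$ vertices outside $W$ have at least $d/\mu$ neighbours in $W$.
\item[(c)] If $J$ has width at least $\mu^{80}x^2d$, then $J-W$ has an $(i+1)$-rich subgraph.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Repeatedly delete $A$-vertices of degree below $a_{i+1}$ and $B$-vertices of degree below $\beta_{i+1}D$. Fewer than $(a_{i+1}+D/\mu)|A|\le e(J)$ edges are lost, so a nonempty graph remains. Counting its edges gives the required ratio of class sizes.

(b) Otherwise Lemma~\ref{drc}(b) applies with $S=W$ and $p=d/(\mu|W|)$.

(c) Delete $W$ and the $A$-vertices counted in (b). At least half of $A$ remains, and its degrees drop by at most $\delta D$.
\end{proof}

Let $\iota:[d/\mu,n]\to[0,25]$ be non-increasing. An \emph{$\iota$-expander} is a graph $J$ of some width $m$ which is $\iota(m)$-rich and has no $\iota(m')$-rich subgraph of any width $m'<m$. With $\beta=\beta_{\iota(m)}$, it has two properties.
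\begin{enumerate}
\item[(E1)] $|N(T)|\ge\beta|T|$ for all $T\subseteq B$.
\item[(E2)] If $U\subsetneq B$, $|U|\ge d/\mu$, and each vertex of $S\subseteq A$ has at least $a_{\iota(|U|)}$ neighbours in $U$, then $|S|<\beta_{\iota(|U|)}|U|$.
\end{enumerate}
Indeed, otherwise $J-T-N(T)$ or $J[S\cup U]$ contradicts minimality. We use two functions, each with an associated rate $\alpha\le1$:
\[
\iota_1(x)=\frac{\log_\mu(n/x)}{L}\ \text{ with }\ \alpha=\frac1L,\qquad\qquad
\iota_2(x)=11+\frac1{\lambda(x)}\ \text{ with }\ \alpha=\frac1{\lambda(m)^2}.
\]
They take values in $[0,1]$ and $[11,12]$, respectively. In both cases $\beta_{\iota(x)}\le\beta(x/m)^\alpha$ for $x\le m$.

For $T\subseteq B$, let $\Gamma_W(T)$ consist of $T$ and all vertices at distance two from $T\setminus W$ in $J-W$. Put $P_0=\mu^{100}/\alpha$.

\begin{lemma}\label{growth}
In an $\iota_1$- or $\iota_2$-expander of width $m$, let $\varnothing\ne T\subseteq B$ and $|T|\ge P_0|W|$. If $t:=|\Gamma_W(T)|\le3m/4$, then $t\ge|T|(m/t)^{\alpha/2}$.
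\end{lemma}
\begin{proof}
Let $S=N(T\setminus W)\setminus W$. By (E1), $|S|\ge(1-\alpha/\mu)\beta|T|$. Also $|N(S)|\le t+|W|\le(1+\alpha/\mu)t<m$. By (E2),
\[
|T|\le\frac{(1+\alpha/\mu)^2}{1-\alpha/\mu}\,t\Big(\frac tm\Big)^{\alpha}\le\Big(\frac43\Big)^{\alpha/2}t\Big(\frac tm\Big)^{\alpha}\le t\Big(\frac tm\Big)^{\alpha/2}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{lower} and Proposition~\ref{degree}}\label{slower}
\begin{proof}[Proof of Theorem~\ref{lower}]
By Chernoff's bounds and a union bound, some outcome $H_0$ of $G(h,q/h^2)$ has at most $0.9q$ edges and satisfies:
\begin{enumerate}
\item[(H1)] any two disjoint sets of size at least $h/10$ are joined by at least $q/200$ edges;
\item[(H2)] for $x\ge\sqrt{h/q}$, every set of size at most $xh$ spans at most $3qx^2$ edges.
\end{enumerate}
Add edges to obtain $H$ with $q$ edges and a vertex adjacent to all others.

Take a $k$-regular graph $F$ of girth at least $g$ from Lemma~\ref{quoted}(a), with $g$ largest subject to $k^{g+1}\le n/d$. Replace each vertex by an independent \emph{cluster} of $s\le q/1000$ vertices, placing edges only between adjacent clusters. We choose $s$, $k$ and the edges below, always with $k\le\Lambda^{O(1)}$. If $g<20$, then $K_{d+1}$ proves the theorem for small $c$. So it suffices to exclude a subdivision of $H$ whose paths have length at most $g/5$, where $g\ge20$.

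Such a subdivision has radius at most $2g/5$, so the clusters it meets induce a tree in $F$. Choose a cluster $V^*$ such that each component left by deleting it from this tree carries at most $h/2$ branch vertices. Let $U$ be the set of branch vertices in $V^*$. If $|U|<h/4$, the components can be split into two groups, each carrying at least $h/10$ branch vertices. By (H1), at least $q/200>s$ paths then have an internal vertex in $V^*$, which is impossible. Hence $|U|\ge h/4$.

Put $r=\lceil10^{10}\Lambda^2\rceil$. If $q/h\le r^{10}$, take $s=\lfloor h/5\rfloor$ and $k=\lceil d/s\rceil$, and join adjacent clusters completely. This contradicts $|U|\ge h/4$.

Now suppose $q/h>r^{10}$, so $h>r^{10}$. Take $s=\lfloor q/1000\rfloor$. Form $r$ partitions of $[s]$, each into $r^3$ \emph{blocks}, by assigning all points independently and uniformly. With positive probability every block has size between $s/(2r^3)$ and $2s/r^3$, and
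\begin{equation}\label{heavy}
\sum_{b\in\mathcal B}|U'\cap b|\le10h\log(d/h)
\end{equation}
for every $U'\subseteq[s]$ of size at most $h$ and every family $\mathcal B$ with at most $r^2$ blocks from each partition. Indeed, each such sum has mean at most $h$, and there are at most $(es/h)^h2^{r^4}\le(d/h)^h$ choices of $U'$ and of the labels of the blocks in $\mathcal B$.

Give every cluster these partitions. Let $k_0=\lceil2dr^2/s\rceil$ and $k=r^4k_0$. At each vertex of $F$, distribute the incident edges among the blocks, $k_0$ to each. For each edge of $F$, join its two blocks completely. All degrees are at least $rk_0s/(2r^3)\ge d$, and the edges of $F$ assigned to one block lead to at most $6d/r$ vertices in total.

By (H1), $U$ spans at least $q/200$ edges of $H_0$. At least $q/250$ of their paths have no internal vertex in $V^*$. Each of these leaves and re-enters $V^*$ along the same edge of $F$, and so has both ends in the block of that edge. Therefore
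\[
\frac q{250}\le\sum_b\min\Big\{\frac{6d}r,\ e_{H_0}(U\cap b)\Big\}.
\]
Within one partition, the sets $U\cap b$ of size below $h/r^2$ can be merged into at most $2r^2$ groups of size at most $2h/r^2$. By (H2), such blocks contribute at most $24q/r$ over all partitions. Any other block contributes at most $\sqrt{18dq/r}\,|U\cap b|/h$, by (H2) and since a minimum is at most the geometric mean. By \eqref{heavy}, these blocks contribute at most $43q\Lambda/\sqrt r$. The total is less than $q/250$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{degree}]
Let $m$ be a large multiple of $100$ and let $H$ be the disjoint union of $K_{2,m}$ and $K_{301}$, so $q+h=3m+O(1)$. For each vertex of an $(m/10)$-regular graph of girth at least $9$, take a copy of the $300$-partite Tur\'an graph on $3m$ vertices. For each edge, identify a vertex of one copy with a vertex of the other, using no vertex twice. The result is $K_{301}$-free and has average degree above $3.04m$.

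Suppose it contains $TK_{2,m}^{(\ell)}$ with $\ell\ge1$. This consists of $m$ internally disjoint $u,v$-paths with $2\ell+1$ internal vertices each. The copies containing $u$ have at most $m/5$ identified vertices, so at least $4m/5$ paths stay in the unique copy containing both $u$ and $v$. This forces $\ell=1$. Any two of the $m$ paths then form an $8$-cycle, which lies in a single copy by the girth condition. So one copy contains all $3m+2$ vertices, a contradiction.
\end{proof}

\section{Main lemmas and overview}\label{overview}
\subsection{Proof of Theorem~\ref{main}}
From now on we assume that $G$ is $TH^{(1)}$-free, as otherwise we are done.

\begin{lemma}[Dense case]\label{dense}
The parameters $D$ and $\beta_0$ can be chosen so that $G$ has a $0$-rich subgraph, and every $25$-rich subgraph of $G$ has width at least $d\mu^{10^9}$.
\end{lemma}

The other two lemmas refer to this choice.

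\begin{lemma}[Locally sparse case]\label{sparse}
If every $11$-rich subgraph of $G$ has width greater than $d(\mu^{200}L)^{10^5}$, then $G$ contains $TH^{(\ell)}$ for some odd $\ell\le10^{15}L$.
\end{lemma}

\begin{lemma}[Intermediate case]\label{narrow}
If $G$ has an $11$-rich subgraph of width at most $dM_0$, then $G$ contains $TH^{(\ell)}$ for some odd $\ell\le(2\mu^{200}\log^4M_0)^{13}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
If Lemma~\ref{sparse} does not apply, then Lemma~\ref{narrow} applies with $M_0=(\mu^{200}L)^{10^5}$. In that case $M_0\ge\mu^{10^9}$ by Lemma~\ref{dense}, so $L\ge\mu^{9800}$ and $(2\mu^{200}\log^4M_0)^{13}\le L$. Either way $\ell\le10^{15}L$, and $L=1+10^{12}\log(n/d)/\log\Lambda$.
\end{proof}

\subsection{Proof overview}
Obtaining an expander by an extremal choice goes back to Koml\'os and Szemer\'edi~\cite{KS}; the rate given by $\iota_1$ resembles those in~\cite{Mo,SS,To}. Such strong expansion normally costs a large factor in the degree, which we cannot afford. Rich graphs pay instead in the ratio of the class sizes. Lemma~\ref{dense} shows that a loss of a small power of $\Lambda$ in this ratio is harmless, and this is where $\log(d/h)$ enters.

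We reserve small connected sets, called \emph{anchors}, which most vertices can reach robustly. They are built from stars, like the units in~\cite{KLTWYY,LM1}. Branch vertices are joined to anchors one at a time, using consecutive shortest paths as in~\cite{LM1}. Lengths are then equalised by \emph{adjusters}, an idea of Liu and Montgomery~\cite{LM2}.

Two ingredients bring the length down to $O(L)$. First, expansion alone does not give diameter $O(L)$. We delete a set chosen so that further deletions separate few nearby pairs, and then work in one ball; this is in the spirit of hop-constrained expander decompositions~\cite{HRG}. Second, we need a single adjuster of length $O(L)$ that offers $\Omega(L)$ lengths. We find it in a breadth-first search tree, following Bondy and Simonovits~\cite{BoSi} and Verstra\"ete~\cite{Ve}. Its ends are kept free by a percolation argument like that of Benjamini and Schramm~\cite{BeSc}. In Lemma~\ref{narrow} we also adapt from~\cite{LM2} the idea of pigeonholing small non-expanding sets by their neighbourhoods.

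\section{Proof of Lemma~\ref{dense}}\label{sdense}
\begin{lemma}\label{one}
Let $x=\Lambda^{1/100}=\mu^{10^{10}}$. Let $(S,T)$ be a bipartite graph with $|S|\ge d/x$ and $|T|\le dx$, in which all degrees in $S$ are at least $(1-30\delta)d$. Then it contains $TH^{(1)}$.
\end{lemma}
\begin{proof}
If $d/q\ge x^{50}$, pad $T$ with isolated vertices to size $dx$ and apply Lemma~\ref{drc}(b) with $p=1/(2x)$. So we may assume that $\log(d/h)\ge x^{50}$.

Put each vertex of $T$ into $T_0$ with probability $2\delta$, and into $T_1$ otherwise. As $q\le(1-500\delta)d$, in some outcome at least half the vertices of $S$ have at least $\delta d$ neighbours in $T_0$ and at least $q+2\delta d$ in $T_1$. Apply Lemma~\ref{drc}(a) to these vertices and $T_0$, padded to size $dx$, with $p=x^{-2}$ and $s=\lceil x^3\rceil$. Writing $c_0$ for codegrees in $T_0$, we get $S_1$ with
\[
|S_1|\ge x^{-2s-1}d/4\qquad\text{and}\qquad\sum_{u,v\in S_1}c_0(u,v)^{-s}\le2(x^3/d)^s|S_1|^2 .
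\]

Start with $(S_2,T_2)=(S_1,T_1)$. Suppose some $X\subseteq T_2$ with $|X|\ge\delta d$ is such that at least $x^{-8}|S_2|$ vertices of $S_2$ have fewer than $h$ neighbours in $X$. Then replace $S_2$ by these vertices, delete $X$ from $T_2$, and repeat. There are at most $x^2$ steps. At the end $|S_2|\ge2^{-s}|S_1|\ge de^{-x^4}\ge2h$, and each vertex of $S_2$ has at least $q+2\delta d-x^2h\ge q+\delta d$ neighbours in $T_2$.

Embed the vertices of $H$ one by one, each at a uniformly random unused vertex of $S_2$, subdividing edges as we go. Just before $v$ is embedded, the image of each earlier neighbour $u$ has a set $X_u$ of at least $\delta d$ unused neighbours in $T_2$. Say that $uv$ \emph{fails} if the image of $v$ has fewer than $h$ neighbours in $X_u$. By the stopping rule, this has probability at most $2x^{-8}$. The edges $uv$ that do not fail receive distinct subdividing vertices in $T_2$ greedily.

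Each edge is mapped to a uniform pair of distinct vertices of $S_2$, so it satisfies $\mathbb E\,c_0^{-s}\le(8x^3/d)^s$. Hence $(\mathbb E\,c_0^{-2})^{1/2}\le8x^3/d$. By Cauchy--Schwarz, the expected sum of $1/c_0$ over the failed edges is at most $q\cdot\sqrt2x^{-4}\cdot8x^3/d<1$. By \eqref{sdr}, in some outcome all failed edges can be subdivided in $T_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dense}]
Work in a smallest induced subgraph of average degree at least $d$. Let it have $n'$ vertices, and let $X$ be its set of vertices of degree at least $(1-\delta)d$.

Suppose $|X|\ge\mu^{-40}n'$. Put $D=\lceil(1-3\delta)d\rceil$ and $\beta_0=\mu^{-41}$. Select each vertex with probability $\delta$. In some outcome, at least $\delta|X|/2$ selected vertices have $D$ unselected neighbours, which gives a $0$-rich subgraph. A $25$-rich subgraph has $|A|\ge d\mu^{-71}$ and degrees at least $(1-28\delta)d$ in $A$. So Lemma~\ref{one} gives the bound on its width.

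Suppose $|X|<\mu^{-40}n'$. The degrees in $X$ sum to at least $\delta dn'$, and $X$ spans at most $d|X|/2$ edges by minimality. So at least $\delta dn'/2$ edges leave $X$. Degrees outside $X$ are below $d$, so at least $\delta n'/4$ vertices outside $X$ have $D:=\lceil\delta d/4\rceil$ neighbours in $X$. This gives a $0$-rich subgraph with $\beta_0=\mu^{39}$. If $(A,B)$ is $25$-rich, keep only $\mu|B|$ vertices of $A$. At least $\delta d|A|/5$ edges remain, so at least $\delta d/10$ vertices of $B$ have degree at least $d$. Lemma~\ref{one}, with these vertices as $S$ and with $T=A$, gives $\mu|B|>d\mu^{10^{10}}$.
\end{proof}

\section{Anchors, fans and adjusters}\label{gadgets}
\begin{definition}
Let $P\ge\mu^{200}$ and let $R$ be an integer with $10^5(\log_\mu P)^2\le R\le P/\mu^{100}$. A \emph{$(P,R)$-frame} is a pair of bipartite graphs $J_0\subseteq J\subseteq G$ such that $J_0$ is $12$-rich, the set $\Omega=B(J_0)$ satisfies $dP^{300}\le|\Omega|\le d\mu^R$, and
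\begin{enumerate}
\item[(F)] if $|W|\le dP^{100}$, then any two subsets of $\Omega$ of size at least $P(|W|+d)$ are joined in $J-W$ by a path of length at most $R$.
\end{enumerate}
\end{definition}
In this section we fix a frame. All paths lie in $J$.

\subsection{Constructing anchors}
Given disjoint sets $Y_1,Y_2,\dots$ with union $Y$, call $x\in\Omega$ \emph{$(i,W)$-blocked} if no path of length at most $5R$ from $x$ to $Y_i$ avoids $W\cup(Y\setminus Y_i)$.

\begin{lemma}\label{anchors}
Let $|Z_0|\le d$. There are $dP^{14}$ disjoint sets $Y_i\subseteq V(J)\setminus Z_0$, called \emph{anchors}, each of size at most $P^{26}$ and inducing a graph of diameter at most $3R$, with the following property. For every $i$ and every $W\subseteq V(J)\setminus Y$ with $|W|\le dP^{21}$, there is a set $X_i(W)$ of size at most $dP^{42}$ such that
\begin{enumerate}
\item[(A)] for all $Z\subseteq V(J)\setminus Y$ with $|Z|\le dP^{21}$, at most $2P|Z|$ vertices outside $X_i(W)$ are $(i,W\cup Z)$-blocked.
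\end{enumerate}
In particular, at most $dP^{42}$ vertices are $(i,W)$-blocked.
\end{lemma}
\begin{proof}
A \emph{candidate} is a connected subgraph meeting $\Omega$, with at most $P^{26}$ vertices and diameter at most $2R+4$, together with a set $E\subseteq\Omega$ of $dP^{24}$ vertices that each have a neighbour in it. We first find $dP^{43}$ disjoint candidates avoiding $Z_0$; their sets $E$ may overlap.

Let $W'$ consist of $Z_0$ and the candidates found so far, so $|W'|+d\le2dP^{69}$. By Lemma~\ref{basic}(c), $J_0-W'$ contains $P^{97}$ disjoint stars, each with $d/\mu$ leaves in $\Omega$. Fix $P^{71}$ of them. By (F), all but $P^{71}$ of the others have a leaf within distance $R$, in $J-W'$, of a leaf of a fixed star. So one fixed centre is joined, through leaves, to $\mu P^{24}$ other centres by walks of length at most $R+2$. The union of these walks is a new candidate.

For each ordered pair $i\ne j$ of candidates, use (F) greedily to fix $dP^{22}$ disjoint $E_i,E_j$-paths of length at most $R$. Select each candidate independently with probability $1/(100(R+1))$. A path of the pair $(i,j)$ is \emph{spoiled} if it meets a selected candidate other than $i$. This has probability at most $1/100$. Call $j$ \emph{good for $i$} if fewer than half of these paths are spoiled. By Markov's inequality, applied twice, with probability at least $24/25$ at least half of all $j\ne i$ are good for $i$. This event is independent of whether $i$ is selected. So in some outcome there are $dP^{14}$ selected candidates with this property. Their vertex sets are our anchors.

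Fix $i$ and $W$. Let $Z_1,\dots,Z_s$ be sets as in (A), and let $X$ be the set of vertices that are $(i,W\cup Z_l)$-blocked for some $l$. Put $W^*=Y\cup W\cup\bigcup_lZ_l$. We claim that
\begin{equation}\label{joint}
|W^*|\le dP^{41}\quad\Longrightarrow\quad|X|<P(|W^*|+d).
\end{equation}
At least $dP^{43}/3$ candidates are good for $i$ and avoid $W^*$. If \eqref{joint} fails, then (F) gives a path in $J-W^*$ of length at most $R$ from some $x\in X$ to such a candidate $j$. Say $x$ is $(i,W\cup Z_l)$-blocked. Some unspoiled path of $(i,j)$ avoids $W\cup Z_l$. Passing through candidate $j$ and then along this path, we reach $Y_i$ from $x$ in at most $4R+6\le5R$ steps, a contradiction.

Now start with $s=0$. While some $Z$ violates (A) with $X$ in place of $X_i(W)$, append it to the list; this enlarges $X$. Put $z=\sum_l|Z_l|$. At each step, \eqref{joint} gives $2Pz<|X|<P(|Y|+|W|+z+d)$, and so $z\le2dP^{40}$. Thus the hypothesis of \eqref{joint} still holds at the next step. The process ends with $|X|\le dP^{42}$.
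\end{proof}

Fix such anchors. A set $W$ is \emph{admissible} if $W\cap Y=\varnothing$ and $|W|\le dP^{20}$.

\subsection{Constructing fans}
A \emph{fan} to a family of anchors consists of a \emph{centre} $v\notin Y$ and one path, or \emph{leg}, from $v$ to each of these anchors. The legs are disjoint apart from $v$ and meet $Y$ only in their last vertices.

\begin{lemma}\label{fan}
Let $W$ be admissible and $\beta'\ge\mu^{-70}$. Let $J'\subseteq J_0-W-Y$ have $A(J')\ne\varnothing$, with all degrees in $A(J')$ at least $2d/\mu$. Suppose that
\begin{enumerate}
\item[(i)] $|N_{J'}(T)|\ge\beta'|T|$ for all $T\subseteq B(J')$;
\item[(ii)] $|S|\le\beta'u\mu^{-1/(3\lambda(u))}$ for all nonempty $S\subseteq A(J')$ with $u=|N_{J'}(S)|\le dP^{50}$.
\end{enumerate}
Then any family of at most $h$ anchors has a fan avoiding $W$, with centre in $A(J')$ and legs of length at most $6R$.
\end{lemma}
\begin{proof}
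Fix $v\in A(J')$. Choose the legs in turn, each a shortest path from $v$ to its anchor that avoids $W$, the other anchors, and the earlier legs apart from $v$. We show that the next leg exists and is short.

Obtain $J''$ from $J'$ by deleting the earlier legs apart from $v$. All of $J''$ was available to each earlier leg. So a vertex of that leg with a neighbour within distance $r-1$ of $v$ in $J''$ is among its first $r$ vertices after $v$. Hence at most $rh$ deleted vertices have such a neighbour.

Let $T_r$ be the set of $B$-vertices within distance $2r-1$ of $v$ in $J''$. Put $t_r=|T_r|$ and $\lambda_r=\lambda(t_r)$. Then $t_1\ge d/\mu$, so $\lambda_1\ge1$. We show by induction that, while $t_{r+1}\le dP^{43}$,
\begin{equation}\label{step}
\lambda_{r+1}-\lambda_r\ge\frac1{5\lambda_{r+1}},\qquad\text{and hence}\qquad\lambda_{r+1}^2\ge\lambda_r^2+\frac15 .
\end{equation}
We may assume that $\lambda_{r+1}\le2\lambda_r$. By induction $r\le5\lambda_r^2$, so \eqref{room} gives
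\[
\theta:=\frac{3rh\mu^{70}}{t_r}\le15\lambda_r^2\mu^{72-\lambda_r}\frac hd\le\frac1{\mu\lambda_r}.
\]
The set $S=N_{J''}(T_r)$ satisfies $|S|\ge\beta't_r-2rh\ge(1-\theta)\beta't_r$ by (i). Also $u=|N_{J'}(S)|\le(1+\theta)t_{r+1}$, so $\lambda(u)\le\frac43\lambda_{r+1}$. Now (ii) gives $\lambda_{r+1}-\lambda_r\ge1/(4\lambda_{r+1})-3\theta$, proving \eqref{step}.

It follows that $t_r>dP^{43}$ for some $r\le10^4(\log_\mu P)^2\le R/2$. By Lemma~\ref{anchors}, applied to $W$ together with the interiors of the earlier legs, some vertex of $T_r$ is not blocked from the next anchor. So the next leg has length at most $6R$.
\end{proof}

\subsection{Constructing adjusters}
A \emph{$\rho$-adjuster} between two anchors is a set of at most $P^6$ vertices outside $Y$, together with one vertex in each of the two anchors. These two vertices must be joined by paths of lengths $\ell_0,\ell_0+2,\dots,\ell_0+2\rho$ with interiors in the set. We call $\ell_0$ its \emph{base length}.

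\begin{lemma}\label{adjuster}
Let $W$ be admissible, let $Y_1,Y_2$ be any two anchors, and let $i\le13$. Suppose that $J_0-W-Y-X_1(W)-X_2(W)$ has an $i$-rich subgraph which contains no $(i+7)$-rich graph of width at most $P^5$. Then there is an $R$-adjuster between $Y_1$ and $Y_2$ that avoids $W$ and has base length at most $20R$.
\end{lemma}
\begin{proof}
Let $J_1$ be a clean $(i+1)$-rich subgraph of the given graph. By hypothesis, every $S\subseteq A(J_1)$ has $|N_{J_1}(S)|\ge\min\{P^5,|S|/\beta_{i+3}\}$.

\smallskip\noindent\textbf{Step 1: reserving exits.}
Independently give each vertex of $J_1$ colour $1$ or $2$, each with probability $p=\delta/10$, and colour $0$ otherwise. Let $E_j(x)$ be the ball of radius $R$ about $x$ in the subgraph of $J_1$ induced by $x$ and the vertices of colour $j$. Call $x$ \emph{good} if $E_1(x)$ and $E_2(x)$ each contain at least $P^4$ $B$-vertices.

Explore $E_j(x)$ breadth first, revealing the colour of each vertex other than $x$ when it is first seen. By Chernoff's bounds, the following holds with probability at least $1-p/2$: in each class and for every $k\ge\sqrt d/2$, at least $pk/2$ of the first $k$ vertices revealed have colour $j$. Assume this. Let $S_r$ and $T_r$ be the sets of $A$- and $B$-vertices in the ball of radius $r$. As $J_1$ has minimum degree at least $\sqrt d$, we get $T_1\ne\varnothing$ and
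\[
|S_{r+1}|\ge\tfrac p4|N_{J_1}(T_r)|\ge\tfrac p4\beta_{i+1}|T_r|,\qquad
|T_{r+2}|\ge\tfrac p4|N_{J_1}(S_{r+1})|\ge\min\{P^4,\mu|T_r|\}.
\]
So $x$ is good with probability at least $1-p$.

Discard all vertices that are not good or do not have colour $0$. By Markov's inequality, an $A$-vertex loses more than $\delta D$ neighbours with probability at most $3p/\delta=0.3$. So in some outcome the remaining vertices contain an $(i+2)$-rich graph, and hence a clean $(i+3)$-rich graph $J_2$.

\smallskip\noindent\textbf{Step 2: a rich layer.}
Take a breadth-first search tree of $J_2$ from a $B$-vertex, with layers $B_0,A_0,B_1,A_1,\dots$. Put $b_j=|B_0\cup\dots\cup B_j|$. Since $b_1\ge d/\mu$ and $b_j\le d\mu^R$, some $j\le R+3$ has $b_{j+1}\le\mu b_j$. Then $\sum_{l\le j}|A_l|\ge\beta_{i+3}b_j\ge\beta_{i+4}b_{j+1}$. So some $l\le j$ has $A_l\ne\varnothing$ and $|A_l|\ge\frac12\beta_{i+4}|B_l\cup B_{l+1}|$.

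Mark each vertex of $B_l$ independently with probability $p$. Keep a vertex of $A_l$ if its parent is marked and it has at most $\delta D$ marked neighbours; this has probability at least $p/2$. In some outcome, the kept vertices and the unmarked vertices of $B_l\cup B_{l+1}$ form an $(i+5)$-rich graph. Let $J_3$ be a component of a clean $(i+6)$-rich subgraph of it. All proper ancestors of vertices of $A(J_3)$ lie outside $J_3$.

\smallskip\noindent\textbf{Step 3: paths of many lengths.}
Let $x_1$ be the lowest common ancestor of $A(J_3)$, at distance $g\le2R+7$ from it in the tree. Let $x_2$ be a child of $x_1$ whose subtree meets $A(J_3)$. Membership of this subtree splits $A(J_3)$ into two nonempty sides. So $J_3$ contains a path $aba'$ with $a$ and $a'$ on different sides.

We claim that $J_3-\{a,a'\}$ has a path of length $2R+1$ starting at $b$. Otherwise, a depth-first search tree of the component of $b$, rooted at $b$, has depth at most $2R$. If this component has at most $P^5/2$ $B$-vertices, let $U$ be its vertex set. Then $U$ has at least $\sqrt d$ $B$-vertices and $|N_{J_3}(U)|\le2$. If not, take a lowest vertex whose subtree has more than $P^5/4$ $B$-vertices. Let $U$ be a union of subtrees of its children with between $P^5/4-1$ and $P^5/2$ $B$-vertices. Then $|N_{J_3}(U)|\le2R+3$, because every edge of the component joins a vertex to one of its ancestors.

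In both cases $t=|U\cap B|$ and $w=|N_{J_3}(U)|$ satisfy $w\le t/\mu^{71}$. So $U\cap A$ has at least $\beta_{i+6}t-w\ge\beta_{i+7}(t+w)$ vertices and at most $t+w\le P^5$ neighbours in $J_3$. This contradicts the hypothesis and proves the claim.

For $0\le k\le R$, the vertex at position $2k+1$ of this path lies in $A(J_3)$, and is joined to each of $a,a'$ by a path of length $2k+2$ in $J_3$. One of these two paths has its ends on different sides. Extend it up the breadth-first tree to an $x_1,x_2$-path of length $2g+1+2k$. Let $F$ be the vertex set of these $R+1$ paths. Then $|F|\le P^2/2$, and all of $F$ has colour $0$.

\smallskip\noindent\textbf{Step 4: reaching the anchors.}
The sets $E_1=E_1(x_1)$ and $E_2=E_2(x_2)$ are disjoint and meet $F$ only in their centres. By (A) with $Z=F$, there is a path of length at most $5R$ from $E_1\cup E_2$ to $Y_1$ avoiding $W$, $F$ and the other anchors. Take a shortest one, starting in $E_j$ say, and extend it inside $E_j$ to $x_j$. The resulting path $Q$ avoids $E_{3-j}$. By (A) with $Z=(F\cup V(Q))\setminus Y$, we likewise join $x_{3-j}$ to $Y_2$, disjointly from $Q$. This gives the adjuster, with base length at most $12R+2g+1\le20R$.
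\end{proof}

\subsection{Putting things together}
\begin{lemma}\label{assemble}
Let $6R\le R'\le P^6$ and $\rho\ge1$. Suppose that:
\begin{enumerate}
\item[(i)] there are disjoint fans, one for each $v\in V(H)$ with $d_H(v)$ legs, whose centres lie in one class of $J$ and whose $2q$ legs have length at most $R'$ and end in distinct anchors;
\item[(ii)] for every admissible $W$, any two anchors have a $\rho$-adjuster between them that avoids $W$ and has base length at most $R'$.
\end{enumerate}
Then $J$ contains $TH^{(\ell)}$ for some odd $\ell\le20R'(1+R'/\rho)$.
\end{lemma}
\begin{proof}
Let $\ell^*$ be the least even integer that is at least $10R'(1+R'/\rho)$. Treat the edges $uv$ of $H$ in turn. Start a path with an unused leg of the fan of $u$. Repeatedly take a new adjuster from the current anchor to an unused anchor. Extend the path across the current anchor, and then along the path of base length in this adjuster. Each step adds at most $2R'$.

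Stop once the length is at least $\ell^*-6R'$. Finish by taking one more adjuster to the anchor of an unused leg of the fan of $v$, crossing that anchor, and following the leg. This adds at most $4R'$. The path now has even length in $[\ell^*-6R',\ell^*]$. It passes through at least $(\ell^*-7R')/(2R')\ge5R'/\rho$ adjusters, so it can be rerouted to have length exactly $\ell^*$.

Each edge uses at most $\ell^*\le P^{13}$ adjusters. So the anchors do not run out, and the vertices outside $Y$ used by fans and adjusters always form an admissible set. Take $\ell=\ell^*-1$.
\end{proof}

\section{Proof of Lemma~\ref{sparse}}\label{ssparse}
Put $P=\mu^{200}L$, $R=10^{10}\lceil L\rceil$ and $R_0=500\lceil L\rceil$. A $0$-rich subgraph of $G$ contains an $\iota_1$-expander $J$, which is $1$-rich. Write its width as $m=d\xi^{100}$. By hypothesis $\xi\ge P^{1000}$.

\begin{claim}
There is a $3$-rich $J_0\subseteq J$ such that $(J_0,J)$ is a $(P,R)$-frame.
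\end{claim}
\begin{proof}
Let $\pi(W)$ count the ordered pairs of $B$-vertices at distance at most $6R_0$ in $J-W$. Choose $W_0$ to minimise $\pi(W_0)+|W_0|m^2/(d\xi^{10})$. Comparing with $\varnothing$ and with $W_0\cup W$ gives $|W_0|\le d\xi^{10}$ and
\begin{equation}\label{stable}
\pi(W_0)-\pi(W_0\cup W)\le m^2\xi^{-9}\qquad\text{whenever }|W|\le d\xi .
\end{equation}

Next we restore expansion in $J-W_0$. Put $\kappa=\xi^{1/(2L)}$. By Lemma~\ref{growth}, every nonempty $T\subseteq B$ with $P_0|W|\le|T|\le m\xi^{-3}$ has $|\Gamma_W(T)|>\kappa|T|$. Choose $X\subseteq B$ and $Z$, possibly empty, with $|X|$ maximum subject to
\[
2P_0|Z|\le|X|\le m\xi^{-3},\qquad|\Gamma_{W_0\cup Z}(X)|\le\kappa|X| .
\]
Then $|X|\le P_0|W_0\cup Z|$, so $|X|\le2P_0|W_0|\le d\xi^{11}$.

Let $T\subseteq B\setminus(X\cup W_0\cup W)$ be nonempty with $2P_0|W|\le|T|\le m\xi^{-4}$. Then $|\Gamma_{W_0\cup W}(T)\setminus X|>\kappa|T|$, since otherwise $(X\cup T,Z\cup W)$ contradicts maximality. As $\kappa^{200L}=m/d$, iteration yields:
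\begin{enumerate}
\item[$(*)$] if $T\subseteq B\setminus(X\cup W_0\cup W)$ and $|T|\ge\max\{2P_0|W|,d/\mu\}$, then more than $m\xi^{-4}$ $B$-vertices lie within distance $R_0$ of $T$ in $J-W_0-W$.
\end{enumerate}

By Lemma~\ref{basic}(c), some $v\in A\setminus W_0$ has at least $d/\mu$ neighbours outside $X\cup W_0$. Let $T_r$ be the set of $B$-vertices within distance $r$ of $v$ in $J-W_0$. By $(*)$, $|T_{R_0+1}|>d\xi^{96}$. As $m\le d\mu^L$, some $r$ with $R_0<r\le2R_0-2$ has $|T_{r+2}|\le\mu|T_r|$.

Let $J_0$ be induced by $\Omega=T_{r+2}\setminus X$ and those vertices of $N(T_r)\setminus W_0$ that have fewer than $d/\mu$ neighbours in $X\cup W_0$. By (E1) and Lemma~\ref{basic}(b), it has at least $\beta_1|T_r|-d\xi^{23}\ge\beta_3|\Omega|$ $A$-vertices. So $J_0$ is $3$-rich, and $dP^{300}\le|\Omega|\le d\mu^R$.

Finally, take $W$ and two subsets of $\Omega$ as in (F), and remove $W$ from both. By $(*)$, each reaches more than $m\xi^{-4}$ $B$-vertices within distance $R_0$ in $J-W_0-W$. All vertices reached are within distance $3R_0$ of $v$ in $J-W_0$. So they give more than $m^2\xi^{-8}$ pairs counted by $\pi(W_0)$, with one vertex reached from each subset. By \eqref{stable}, one such pair is still at distance at most $6R_0$ in $J-W_0-W$. The two subsets are therefore joined in $J-W$ by a path of length at most $8R_0\le R$.
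\end{proof}

Fix anchors for this frame and let $W$ be admissible. By Lemma~\ref{basic}, $J_0-W-Y$ has a clean $5$-rich subgraph $J'$. It satisfies the hypotheses of Lemma~\ref{fan} with $\beta'=\beta_5$, since $G$ has no $6$-rich subgraph of width at most $dP^{50}$. Applying that lemma once for each vertex of $H$ gives the fans required in Lemma~\ref{assemble}(i).

Similarly, for any two anchors $Y_1,Y_2$, the graph $J_0-W-Y-X_1(W)-X_2(W)$ has a $4$-rich subgraph. As $G$ has no $11$-rich subgraph of width at most $P^5$, Lemma~\ref{adjuster} applies with $i=4$. Lemma~\ref{assemble}, with $R'=20R$ and $\rho=R$, now gives an odd $\ell\le8400R\le10^{15}L$.\qed

\section{Proof of Lemma~\ref{narrow}}\label{snarrow}
Write $\iota=\iota_2$. The given subgraph contains an $\iota$-expander $J$, which is $12$-rich. Write its width as $m=dM$ and put $\beta=\beta_{\iota(m)}$. By Lemma~\ref{dense}, $\mu^{10^9}\le M\le M_0$. Put $R=\lceil\log^4M\rceil$ and $P=\mu^{200}R$, so that $M\ge P^{10^6}$.

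By Lemma~\ref{growth}, a subset of $B\setminus W$ of size at least $\max\{P_0|W|,d\}$ grows under $\Gamma_W$ by a factor of at least $(4/3)^{\alpha/2}$ until it exceeds $3m/4$. This takes at most $7\lambda(m)^2\log M+1\le R/4$ steps. Hence $(J,J)$ is a $(P,R)$-frame. We verify the hypotheses of Lemma~\ref{assemble} with $R'=P^6$ and $\rho=1$. This gives $\ell\le P^{13}$, as required.

\subsection{Finding the fans}
Call a $B$-vertex a \emph{hub} if its degree is at least $dP^{50}$.

Suppose first that there is a set $Z_0$ of $h$ hubs, and choose anchors avoiding $Z_0$. Let $v\in Z_0$ and let $W\supseteq Z_0$ be admissible. By (E2), the set $N(v)\setminus(W\cup Y)$ has more than $dP^{42}$ neighbours. For any given anchor, one of them is not blocked. So we can greedily build all legs, with the hubs as centres and with length at most $5R+2$.

Suppose instead that the set $Z_1$ of hubs has fewer than $h$ elements, and choose any anchors. It suffices to find a graph $J'$ as in Lemma~\ref{fan} for each admissible $W$. Put $W'=W\cup Y$ and $i'=\iota(m/2)$. Since $i'-\iota(m)\ge1/R$,
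\[
a_{i'}\le a_{\iota(m)}-d/P\qquad\text{and}\qquad\beta':=\beta_{i'}\le(1-1/P)\beta .
\]
Discard the $A$-vertices that lie in $W'$ or have at least $d/P$ neighbours in $W'\setminus Z_1$. There are at most $|W'|(1+P^{51})\le|A|/P$ of them, so at least $\beta'm$ $A$-vertices remain. Among these, take a minimal nonempty set $A'$ with $|A'|\ge\beta'|N(A')\setminus W'|$. Let $J'$ be induced by $A'$ and $N(A')\setminus W'$. Its $A$-degrees are at least $a_{i'}-h\ge2d/\mu$, and minimality gives condition (i), as in (E1).

For condition (ii), let $\varnothing\ne S\subseteq A'$ and $u=|N_{J'}(S)|\le dP^{50}$. Each vertex of $S$ has at least $a_{i'}$ neighbours in $N_{J'}(S)\cup Z_1$. By (E2),
\[
|S|\le\beta'(u+h)\,\mu^{1/\lambda(m/2)-1/\lambda(u+h)}\le\beta'(u+h)\,\mu^{-1/(2\lambda(u))}\le\beta'u\,\mu^{-1/(3\lambda(u))}.
\]
Here we used $\lambda(m/2)\ge4\lambda(u+h)$, $\lambda(u+h)\le\frac32\lambda(u)$, and $h/u=\mu^{2-\lambda(u)}h/d\le1/(6\lambda(u))$.

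\subsection{Finding the adjusters}
Fix an admissible $W$ and two anchors $Y_1,Y_2$. Let $W_1=W\cup Y\cup X_1(W)\cup X_2(W)$. Form $W_2$ by adding to $W_1$ all $A$-vertices with at least $d/\mu$ neighbours in it. By Lemma~\ref{basic}(b), $|W_2|\le dP^{90}$. Put $J_1=J-W_2$; its $A$-degrees are at least $d/\mu$.

Call a connected set $U\subseteq V(J_1)$ that meets $A$ \emph{pendant} if either
\begin{itemize}
\item $|N_{J_1}(U)|=1$ and $|U\cap B|\le2P$, or
\item $N_{J_1}(U)=\varnothing$ and $|U\cap B|\le4P$.
\end{itemize}
If two pendant sets intersect and neither contains the other, then each contains the outside neighbour of the other, so their union is pendant. Hence the maximal pendant sets are disjoint. If a pendant set has $s$ $B$-vertices, then $d/\mu\le s\le4P$. By Lemma~\ref{basic}(b) with $x=\mu s/d$, it has at most $s^2$ $A$-vertices, and these have at most $ds^2\le s^4$ neighbours in $J$.

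\begin{claim}
There are fewer than $M^{1/10}$ maximal pendant sets.
\end{claim}
\begin{proof}
Suppose not. Then $d\le4\mu P$, which with \eqref{room} gives $d,P\le R^2$ and $|W_2|\le R^{200}$. At most $d|W_2|$ $B$-vertices have a neighbour in $W_2$. So there are $M^{1/20}$ maximal pendant sets which contain no such vertex and have the same number $s$ of $B$-vertices.

We choose $k$ of them whose union $U$ has $|N_J(U)|\le2k$, in such a way that $t:=ks$ satisfies $\log t\le\sqrt s$. If $s\ge\log^3R$, take any $k=R^{200}$ of them. Otherwise, these sets have at most $(|W_2|+1)^{s^4}\le M^{1/100}$ possible neighbourhoods in $W_2$, and we take $k=s^4$ with the same one.

In both cases $t\le R^{203}$, so $\lambda(2t)\le\lambda(m)/2$. Also $\lambda(2t)\le\log t\le\sqrt s$. By (E1) and (E2),
\[
\beta t-2k\le|U\cap A|\le\beta(t+2k)\mu^{-1/(2\lambda(2t))}\le\beta(t+2k)e^{-1/\sqrt s}.
\]
Thus $1-2\mu^{70}/s\le(1+2/s)e^{-1/\sqrt s}$. This is false, as $s\ge d/\mu\ge\mu^{200}$.
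\end{proof}

So $W_2$ and the pendant sets together cover at most $dM^{1/5}$ vertices. By Lemma~\ref{basic}(c), the rest of $J$ has a $13$-rich subgraph. If this contains no $20$-rich graph of width at most $P^5$, then Lemma~\ref{adjuster} provides the adjuster. Otherwise, by Lemmas~\ref{basic}(a) and~\ref{quoted}(b), it contains a $3$-connected graph $F$ of width at most $P^5$.

Let $z\notin Y$ and $j\in\{1,2\}$. The component of $J_1-z$ containing $F-z$ is not pendant, so it has more than $2P$ $B$-vertices. Hence more than $2P$ of them lie within distance $4P+2$ of $F-z$ in $J_1-z$. By (A), one of these is not $(j,W\cup\{z\})$-blocked. Thus there is a path of length at most $5P$ from $F$ to $Y_j$ that avoids $W$, $z$ and the other anchors.

Take such paths $Q_1$ to $Y_1$ and $Q_2$ to $Y_2$. For each $z\in V(Q_1)\setminus Y$, take a further one to $Y_1$ that avoids $z$. End each path at its first vertex in $Y$, and contract $Y_1,Y_2$ to vertices $y_1,y_2$. The union of these paths has at most $30P^2$ vertices, and in it no single vertex separates $V(F)$ from $\{y_1,y_2\}$. By Menger's theorem, it contains disjoint paths from $F$ to $y_1$ and to $y_2$, meeting $F$ only in their first vertices.

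By Lemma~\ref{quoted}(c), these first vertices are joined in $F$ by two paths whose lengths differ by $2$. Each has at most $2P^5+1$ vertices. Together, the four paths form a $1$-adjuster between $Y_1$ and $Y_2$ that avoids $W$ and has base length at most $P^6$. This proves Lemma~\ref{narrow}, and with it Theorem~\ref{main}.\qed

\begin{thebibliography}{99}\small
\bibitem{BeSc} I. Benjamini and O. Schramm, Percolation beyond $\mathbb Z^d$, many questions and a few answers, \emph{Electron. Commun. Probab.} 1 (1996).
\bibitem{BT} B. Bollob\'as and A. Thomason, Proof of a conjecture of Mader, Erd\H os and Hajnal on topological complete subgraphs, \emph{European J. Combin.} 19 (1998).
\bibitem{BoSi} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974).
\bibitem{Dr} N. Dragani\'c, New tools for sparse graph embeddings: Hybrid expanders and application to nested cycles, arXiv:2610.16572.
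\bibitem{ES} P. Erd\H os and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963).
\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011).
\bibitem{GHLPW} I. Gil Fern\'andez, J. Hyde, H. Liu, O. Pikhurko and Z. Wu, Disjoint isomorphic balanced clique subdivisions, \emph{J. Combin. Theory Ser. B} 161 (2023).
\bibitem{HRG} B. Haeupler, H. R\"acke and M. Ghaffari, Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality, \emph{Proc. STOC} 2022.
\bibitem{Ja} O. Janzer, The extremal number of longer subdivisions, \emph{Bull. Lond. Math. Soc.} 53 (2021).
\bibitem{JS} T. Jiang and R. Seiver, Tur\'an numbers of subdivided graphs, \emph{SIAM J. Discrete Math.} 26 (2012).
\bibitem{KLTWYY} J. Kim, H. Liu, Y. Tang, G. Wang, D. Yang and F. Yang, Extremal density for subdivisions with length or sparsity constraints, arXiv:2401.15403.
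\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996).
\bibitem{KP} A. Kostochka and L. Pyber, Small topological complete subgraphs of ``dense'' graphs, \emph{Combinatorica} 8 (1988).
\bibitem{LMa} C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs, \emph{J. Combin. Theory Ser. B} 128 (2018).
\bibitem{LM1} H. Liu and R. Montgomery, A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs, \emph{J. Lond. Math. Soc.} 95 (2017).
\bibitem{LM2} H. Liu and R. Montgomery, A solution to Erd\H os and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023).
\bibitem{LTWY} B. Luan, Y. Tang, G. Wang and D. Yang, Balanced subdivisions of cliques in graphs, \emph{Combinatorica} 43 (2023).
\bibitem{Ma} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972).
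\bibitem{Mo} R. Montgomery, Logarithmically small minors and topological minors, \emph{J. Lond. Math. Soc.} 91 (2015).
\bibitem{SS} A. Shapira and B. Sudakov, Small complete minors above the extremal edge density, \emph{Combinatorica} 35 (2015).
\bibitem{To} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, \emph{Adv. Comb.} (2024), Paper 1.
\bibitem{Ve} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000).
\bibitem{Wa} Y. Wang, Balanced subdivisions of a large clique in graphs with high average degree, \emph{SIAM J. Discrete Math.} 37 (2023).
\end{thebibliography}
\end{document}
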